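\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dT}{d_{\mathcal T}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Centralizers of Thurston maps and decidability of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the word length of generators for the centralizer of a postcritically finite branched covering of the sphere, whenever this group is finitely generated. The bound is exponential, which is optimal. We also show that finite generation of the centralizer is algorithmically decidable, while simultaneous Thurston equivalence is not.
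\end{abstract}
\maketitle

\section{Introduction}

In \cite{RSY}, Rafi, Selinger and Yampolsky proved that the centralizer of a mapping class $\phi$ is generated by elements of length linear in the length of $\phi$, and used this to decide Thurston equivalence. They also computed generators for the centralizer of a Thurston map with empty canonical obstruction, with no bound on their length. Our aim is to extend the bound to branched coverings of the sphere of every degree, and to remove the hypothesis on the obstruction.

Obstructed maps present a new difficulty. Bartholdi and Dudko \cite{BD}, who also decided Thurston equivalence, described the centralizer as the kernel of a homomorphism to an abelian group, and found an example in which this kernel is not finitely generated. Their description does not say when a finite generating set exists, or how long its elements must be. We answer both questions.

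Let $C(f)$ be the group of pure mapping classes commuting with $f$ up to isotopy. Once the degree and the marked set are fixed, every Thurston map is one of finitely many model maps precomposed with a mapping class. We write $|f|$ for the word length of this class. Our main result is the following.

\begin{theorem}\label{main}
For all $d,n$ there is $M$ such that every Thurston map $f$ of degree $d$ with $n$ marked points satisfies exactly one of the following:
\begin{enumerate}
\item $C(f)$ is generated by elements of word length at most $e^{M(1+|f|)}$;
\item $C(f)$ maps onto a Fuchsian group which is not finitely generated.
\end{enumerate}
The exponential bound is optimal, already for $d=4$, $n=5$ and $C(f)\cong\Z$.
\end{theorem}

The proof shows that $C(f)$ is the kernel of a homomorphism $\theta\colon H\to\Z^n$ with exponentially bounded coefficients, where $H$ is the fundamental group of one of finitely many quasi-projective varieties. We then prove that such a kernel is either generated by elements of length polynomial in the coefficients of $\theta$, or fails to be finitely generated because the variety fibers over a hyperbolic orbifold. Both alternatives have finite certificates, and this gives:

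\begin{theorem}\label{alg}
There is an algorithm which, given any Thurston map $f$, decides whether $C(f)$ is finitely generated, and if so outputs a finite generating set.
\end{theorem}

For mapping classes, conjugacy remains decidable for tuples. The decidability theorem of \cite{RSY,BD} has no such extension.

\begin{theorem}\label{undec}
There is a tuple $(f_1,\dots,f_r)$ of Thurston maps and homeomorphisms of a marked sphere such that no algorithm decides, given $(g_1,\dots,g_r)$, whether some pure mapping class conjugates $f_i$ to $g_i$ for all $i$.
\end{theorem}

We do not estimate $M$, or the running time in Theorem~\ref{alg}.

\section{Background}

\subsection{Thurston maps}
Fix $P\subset S^2$ with $|P|=n\ge3$. Let $G$ be the pure mapping class group of $(S^2,P)$, with word length $|\cdot|$. A \emph{map} is an isotopy class rel $P$ of orientation-preserving branched coverings $f\colon S^2\to S^2$ such that $P$ contains $f(P)$ and the critical values. It is a \emph{Thurston map} if its degree $d$ is at least $2$. We use the same notation for maps between two different marked spheres. Put $C(f)=\{h\in G: hf=fh\}$.

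The group $G$ acts freely on the Teichm\"uller space $\T$, with quotient the moduli space $\mathcal M_{0,n}$. The pullback map $\sigma=\sigma_f$ is $1$-Lipschitz for the Teichm\"uller metric, and $\sigma_{h^{-1}fh}=h^{-1}\sigma_fh$. It follows from $\sigma_{fh}=h^{-1}\sigma_f$ that $G$ acts freely on maps by precomposition. There are finitely many orbits in each degree. We fix representatives and call them \emph{listed}. If $f=f_0\psi$ with $f_0$ listed, then $|f|=|\psi|$.

Below, $M$ denotes constants depending only on $d$, $n$ and the fixed choices. We write $a\prec b$ for $a\le Mb$, and \emph{bounded} means at most $M$. Moving generators past listed maps one at a time gives
\begin{equation}\label{lip}
|h'fh|\le |f|+M(|h|+|h'|).
\end{equation}

Fix $x_0\in\T$ and define the \emph{size} of $f$ by
\[
\|f\|=1+\dT(x_0,\sigma_fx_0).
\]
The sizes of $f_0\psi$ and $\psi$ differ by a bounded amount, so $\|f\|\prec1+|f|$. We call $h\in G$ \emph{$f$-small} if $|h|\le e^{M\|f\|}$. A \emph{tame conjugate} of $f$ is a map $f'=h^{-1}fh$ such that $h$ is $f$-small and $\|f'\|\prec\|f\|$. We will pass to tame conjugates only a bounded number of times.

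\subsection{Decompositions}
Curves are simple, closed, essential and non-peripheral, and are taken up to isotopy. Let $\Gamma$ be a multicurve. Its \emph{pieces} are the components of its complement, made into marked spheres by collapsing each boundary circle to a point. The stabilizer $G_\Gamma$ fixes every curve and every piece, since the curves of $\Gamma$ induce distinct partitions of $P$. We write $h_X\in G_X$ for the pure class induced by $h\in G_\Gamma$ on a piece $X$. The kernel of $h\mapsto(h_X)$ is the central group $\Z^\Gamma$ of multitwists.

For $\gamma\in\Gamma$, choose four marked points which are split into two pairs by $\gamma$ and by no other curve of $\Gamma$. Forgetting the other points sends the twist about $\gamma$ to a free generator of a free group, and kills the other twists. So there is a retraction $G\to\Z^\Gamma$, and
\begin{equation}\label{split}
G_\Gamma\cong\Z^\Gamma\times\prod_XG_X .
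\end{equation}

We call $\Gamma$ \emph{invariant} if the curves occurring in $f^{-1}(\Gamma)$ are exactly those of $\Gamma$. Then $f$ induces a self-map $f_\#$ of the set of pieces and maps $f_X\colon X\to f_\#X$, with
\[
(h'fh)_X=h'_{f_\#X}\,f_X\,h_X\qquad(h,h'\in G_\Gamma);
\]
see \cite{Pil2,BD}. In each cycle of $f_\#$ we choose one piece, called a \emph{root}. The first return map of a root $X$ is denoted by $F_X$. Its degree is at most $d^n$.

\subsection{Reducing systems}
Let $\Lambda$ be Thurston's linear operator on finite weighted sums of curves. It sends $\gamma$ to the sum of the curves $\alpha\subset f^{-1}(\gamma)$ with weights $1/\deg(f|_\alpha)$. A \emph{reducing system} is an invariant multicurve, possibly empty, carrying positive weights $v$ with $\Lambda v\ge v$. In degree one every invariant multicurve is a reducing system. We use three facts.
\begin{itemize}
\item If $\Lambda$ preserves the span of a multicurve and has spectral radius at least $1$ there, then the support of a Perron eigenvector is a nonempty reducing system.
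\item The union of two reducing systems which do not cross is a reducing system.
\item The curves of a reducing system have lengths bounded above along each orbit of $\sigma$. Indeed, by the Gr\"otzsch inequality, disjoint annuli of moduli $\epsilon v$ at $y$ yield disjoint annuli of moduli at least $\epsilon\Lambda v$ at $\sigma y$.
\end{itemize}
Let $\Gamma_f$ be the largest reducing system contained in every maximal one. It is preserved by $C(f)$.

\begin{lemma}\label{systems}
Let $\Gamma$ be a reducing system of $f$. Restriction to the roots is an isomorphism, with respect to inclusion, from the reducing systems containing $\Gamma$ to the tuples of reducing systems of the maps $F_X$. If $\Gamma=\Gamma_f$, then $\Gamma_{F_X}=\emptyset$ for every root $X$.
\end{lemma}

\begin{proof}
The operator $\Lambda$ preserves the span of $\Gamma$. Modulo this span, it acts on curves inside pieces by the operators $\Lambda_X$ of the maps $f_X$. So the part of an invariant multicurve $\Gamma'\supset\Gamma$ inside $X$ is the $f_X$-preimage of its part inside $f_\#X$, and $\Gamma'$ is determined by the roots. The inequality $\Lambda v\ge v$ gives $\Lambda_Xv_{f_\#X}\ge v_X$, and these compose to the required inequality for $F_X$. Conversely, pull back weighted reducing systems from the roots to all other pieces, and add the weights on $\Gamma$.

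When $\Gamma=\Gamma_f$, the tuple $(\Gamma_{F_X})$ corresponds to a reducing system contained in all maximal ones. This system must be $\Gamma$.
\end{proof}

\section{Centralizers of Thurston maps}

A \emph{quasi-projective group} is the fundamental group of a smooth connected complex quasi-projective variety. This class contains the free groups of finite rank, and is closed under finite products and passage to subgroups of finite index. In this section we prove a quantitative form of the description of $C(f)$ in \cite{BD}.

\begin{theorem}\label{structure}
For all $d,n$ there is a finite list of quasi-projective groups $H$, each with a finite generating set $S$, with the following property. For every map $f$ of degree $d$ there are a group $H$ in the list, an embedding $\iota\colon H\to G$ and a homomorphism $\theta\colon H\to\Z^n$ such that
\[
C(f)=\iota(\ker\theta),\qquad |\iota(s)|,\ |\theta(s)|\le e^{M\|f\|}\quad(s\in S).
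\]
\end{theorem}

\subsection{Tools}
Fix a marking $\mu$ and a large threshold $k$, and let $[x]_k$ be $x$ if $x\ge k$ and $0$ otherwise. The distance formulas of Masur--Minsky \cite{MM} and Rafi \cite{Ra} state that, up to additive and multiplicative constants,
\begin{align*}
|h|&\asymp\sum_Y[d_Y(\mu,h\mu)]_k+\sum_\alpha[d_\alpha(\mu,h\mu)]_k,\\
\|h\|&\asymp\sum_Y[d_Y(\mu,h\mu)]_k+\sum_\alpha\log^+[d_\alpha(\mu,h\mu)]_k .
\end{align*}
Here $Y$ runs over non-annular subsurfaces and $\alpha$ over curves. A multicurve is \emph{bounded} if its length at $x_0$ is bounded.

\begin{lemma}\label{sizes}
We have $|f|\le e^{M\|f\|}$, and at most $e^{MR}$ maps of degree $d$ have size at most $R$. If $\Gamma$ is bounded and $\psi\in G_\Gamma$, then
\[
\|\psi_X\|\prec\|\psi\|\qquad\text{and}\qquad\|\psi\|\prec\sum_X\|\psi_X\|+\log(2+|\psi|).
\]
\end{lemma}

\begin{proof}
The first bound follows by comparing the two formulas. A class $h$ is determined up to bounded ambiguity by the normal coordinates of $h\mu$, which are at most $Me^{2\|h\|}$. This gives the count. For $\psi\in G_\Gamma$, only subsurfaces of pieces and the annuli around $\Gamma$ contribute to the formulas. The subsurfaces of $X$ compute $\|\psi_X\|$, and each of these annuli contributes at most $M\log(2+|\psi|)$ to $\|\psi\|$.
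\end{proof}

Fix a small $\epsilon_0>0$. For $y\in\T$, put $m_\gamma(y)=\pi/\ell_\gamma(y)$ if the hyperbolic length $\ell_\gamma(y)$ is less than $\epsilon_0$, and $m_\gamma(y)=0$ otherwise. Let $|m(y)|$ be the $\ell^1$ norm, and call $\delta(y)=\log(1+|m(y)|)$ the \emph{depth} of $y$. We need the following standard estimates.
\begin{enumerate}
\item[(E1)] Lengths at $y$ and $y'$ differ by a factor of at most $e^{2\dT(y,y')}$ (Wolpert).
\item[(E2)] Every $y$ lies within $\delta(y)+M$ of a point $hx_0$ at which the curves in the support of $m(y)$ have bounded length \cite{Min}.
\item[(E3)] $|m(\sigma y)-\Lambda m(y)|\le M$ \cite[Theorem 7.1]{DH}. Also, $\Lambda$ has $\ell^1$ norm at most $d$.
\end{enumerate}

The next lemma is the argument of \cite[\S8]{DH}, keeping track of constants.

\begin{lemma}\label{gap}
Let $R\ge1$ and $Q\ge e^{MR}$, with $M$ large enough.
\begin{enumerate}
\item[(a)] If $\dT(y,\sigma y)\le R$ and $|m(y)|\ge Q^n$, there are $t\ge1$ and a nonempty invariant multicurve $\Gamma$ such that $m_\gamma(y)>Qt$ on $\Gamma$ and $m_\gamma(y)\le t$ elsewhere.
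\item[(b)] Let $\|f\|\le R$ and $y_j=\sigma^jx_0$, and suppose $\sup_j\delta(y_j)=\infty$. Then there are $j$ and a nonempty reducing system on which $m_\gamma(y_j)>Q$, such that $|m(y_i)|\le Q^{n+1}$ for all $i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At most $n-3$ of the numbers $m_\gamma(y)$ are nonzero. So one of the intervals $(Q^i,Q^{i+1}]$, $0\le i\le n-3$, contains none of them. Put $t=Q^i$; this determines $\Gamma\neq\emptyset$. By (E1), $m_\gamma(\sigma y)$ is at least $e^{-2R}Qt$ on $\Gamma$ and at most $Me^{2R}t$ elsewhere. By (E3), it is at least $Qt/d-M$ on the curves of $f^{-1}(\Gamma)$ and at most $dnt+M$ elsewhere. For large $Q$ the two families coincide.

(b) Only finitely many matrices arise by restricting $\Lambda$ to invariant multicurves. Choose $k$ so that each one of spectral radius less than $1$ has $k$th power of norm at most $1/2$. Consider times $j$ divisible by $k$. If $|m(y_j)|<Q^n$, then $|m(y_{j+k})|\le MQ^n$. Otherwise (a) applies. If the resulting multicurve has spectral radius less than $1$, then
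\[
|m(y_{j+k})|\le\tfrac12|m(y_j)|+d^knt+M\le|m(y_j)|.
\]
Thus $|m(y_i)|\le Q^{n+1}$ up to and including the first such time $j$ at which the spectral radius is at least $1$. This time must occur, and a Perron eigenvector gives the reducing system.
\end{proof}

A sequence $x_0=y_0,y_1,\dots,y_N$ in $\T$ is \emph{good} for $f$ if all the numbers $\dT(y_i,y_{i+1})$, $\dT(y_i,\sigma y_i)$ and $\delta(y_i)$ are $\prec\|f\|$. There is no restriction on $N$.

\begin{lemma}\label{shadow}
If a good sequence ends at $y$, and $h$ is given by (E2) for $y$, then $h^{-1}fh$ is a tame conjugate of $f$. If a good sequence ends at $hx_0$ with $h\in C(f)$, then $h$ is a product of $f$-small elements of $C(f)$.
\end{lemma}

\begin{proof}
Let $R=M\|f\|$ with $M$ large. Form the graph whose vertices are the maps of degree $d$ and size at most $R$, with an edge labelled $u$ from $g$ to $u^{-1}gu$ whenever $\|u\|\le R$. Choose $h_ix_0$ near $y_i$ by (E2), with $h_0=1$ and $h_N=h$. The maps $h_i^{-1}fh_i$ form a path in the graph with label $h$.

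By Lemma~\ref{sizes}, the number of vertices and the lengths of edge labels are at most $e^{MR}$. A shortest path with the same endpoints proves the first claim. For the second, generate the fundamental group of the component of $f$ using a spanning tree.
\end{proof}

\subsection{Special cases}
Call a Thurston map $F$ \emph{compact} if one, and hence every, orbit of $\sigma_F$ has relatively compact image in moduli space. We use Thurston's theorem with marked points in the following form \cite{DH,BCT}: if $F$ is compact and its orbifold is not of type $(2,2,2,2)$, then $\sigma_F$ has a unique fixed point and $F$ has no obstruction. In that case $C(F)$ is trivial and the only reducing system is empty.

\begin{lemma}\label{flat}
Let $F$ be compact and of type $(2,2,2,2)$, with postcritical set $P_0$.
\begin{enumerate}
\item[(a)] $C(F)$ embeds in the pure mapping class group of $(S^2,P_0)$, which is free.
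\item[(b)] $C(F)$ is generated by $F$-small elements.
\item[(c)] Either $C(F)$ is cyclic, or $F$ has a tame conjugate of bounded size.
\item[(d)] If $F$ has a nonempty reducing system, then some tame conjugate has a bounded nonempty one.
\end{enumerate}
\end{lemma}

\begin{proof}
Forgetting $P\setminus P_0$ gives a $1$-Lipschitz bundle map $p\colon\T\to\HH$ with connected fibers. It semiconjugates $\sigma$ to a M\"obius map $\bar\sigma$, given by the integer matrix $A$ of $F$, where $\det A=d$. The eigenvalues of $A$ are not distinct integers, since otherwise orbits of $\bar\sigma$ would run out a cusp.

Give each $y\in\T$ the conformal flat metric of area one with cone angle $\pi$ at $P_0$. Lifting a path from $y$ to $\sigma y$ multiplies its length by $d^{-1/2}$. A path in a fiber of $p$ is a motion of the points of $P\setminus P_0$, and $\sigma^j$ replaces it by a lifted motion. Compactness therefore gives
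\begin{equation}\label{fiber}
p(y)=p(y')\quad\Longrightarrow\quad\dT(\sigma^jy,\sigma^jy')\to0 .
\end{equation}
If $h\in C(F)$ acts trivially on $\HH$, then $\dT(\sigma^jx_0,h\sigma^jx_0)\to0$. By compactness again, $h=1$. This proves (a).

An affine deformation moves $y$ into the fiber of $\sigma y$ at a cost of $\dT(py,\bar\sigma py)$. By \eqref{fiber},
\begin{equation}\label{limit}
\lim_j\dT(\sigma^jy,\sigma^{j+1}y)\le\dT(py,\bar\sigma py).
\end{equation}
The sequence on the left is nonincreasing. So on a compact set of points $y$, it is eventually below the right side plus $1$.

We claim that a nonempty invariant multicurve contains a curve separating $P_0$ into two pairs. Some curve $\gamma$ in it is isotopic to a component of $F^{-j}(\gamma)$ for arbitrarily large $j$. If $\gamma$ bounded a disk with at most one point of $P_0$, these components would have degree at most $2$. Their flat lengths at $\sigma^jx_0$ would then tend to zero, contradicting compactness. This proves the claim.

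The curves of the multicurve which separate $P_0$ into pairs have a common slope, and $A$ fixes it. So the eigenvalues of $A$ are equal integers. Each of these curves has $\sqrt d$ preimages of the same kind, each of degree $\sqrt d$. Hence the multicurve contains a nonempty reducing system.

Let $\Omega\subset\HH$ consist of the points which $\bar\sigma$ moves no further than it moves $px_0$, and at which every rational slope fixed by $A$ has extremal length at least $\epsilon_1$. Here $\epsilon_1$ is a small constant, chosen so that $px_0\in\Omega$. The set $\Omega$ is invariant under $\bar\sigma$ and $C(F)$. It is path connected, being convex, or a region between two horocycles, or the complement of disjoint horoballs. Lemma~\ref{gap}(a) and the claim give
\begin{equation}\label{depth}
p(y)\in\Omega\quad\Longrightarrow\quad\delta(y)\prec1+\dT(y,\sigma y).
\end{equation}

For $h\in C(F)$, join $x_0$ to $hx_0$ by a path over $\Omega$. Apply a high iterate $\sigma^j$, and join the new endpoints to the old ones along their orbits. By \eqref{limit} and \eqref{depth} we obtain a good sequence. Lemma~\ref{shadow} gives (b).

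If $\bar\sigma$ is not the identity, its centralizer in a free Fuchsian group is cyclic. If it is the identity, then the orbit of $x_0$ is good, its steps tend to zero, and its depth is eventually bounded by \eqref{depth}. Lemma~\ref{shadow} gives (c).

In (d), $\bar\sigma$ is parabolic or the identity. Take a path from $x_0$ lying over a long segment of the geodesic ray towards a fixed cusp. Apply a high iterate and precede the result by the orbit of $x_0$. We get a sequence with steps and displacements $\prec\|F\|$, which reaches any prescribed depth. Stop when first $|m|\ge Q^n$, with $Q=e^{M\|F\|}$. By (E1) the stopped sequence is good. By Lemma~\ref{gap}(a) and the discussion above, the short curves at its endpoint include a nonempty reducing system. Now apply (E2) and Lemma~\ref{shadow}.
\end{proof}

\begin{proposition}\label{find}
If a map $F$ has a nonempty reducing system, then some tame conjugate of $F$ has a bounded nonempty one.
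\end{proposition}

\begin{proof}
We have dealt with compact Thurston maps. For other Thurston maps, use Lemma~\ref{gap}(b) with $Q=e^{M\|F\|}$, then (E2) and Lemma~\ref{shadow}.

Let $F$ have degree one. By \cite{DMS}, pairs of points of $\T$ can be joined by discrete uniform quasi-geodesics, coarsely equivariantly under the mapping class group, so that moving the endpoints by $R$ moves the point at each time by at most $MR+M$. Let $T$ be the product of the twists about a nonempty invariant multicurve. It commutes with $F$. So $\sigma$ moves each point of the chosen path from $x_0$ to $T^Nx_0$ by $\prec\|F\|$.

This path has $O(\log N)$ steps, while $|T^N|$ grows linearly. Hence these paths reach arbitrary depth as $N\to\infty$. Stop when first $|m|\ge Q^n$, and apply Lemma~\ref{gap}(a), (E2) and Lemma~\ref{shadow}.
\end{proof}

\begin{proposition}\label{special}
If $\Gamma_F=\emptyset$, then $C(F)$ is quasi-projective. Moreover, either $F$ has a tame conjugate of bounded size, or $C(F)$ is cyclic with an $F$-small generator.
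\end{proposition}

\begin{proof}
Let $F$ be a Thurston map. The intersection of all maximal reducing systems equals the intersection of finitely many of them. Their lengths are bounded above along the orbit of $x_0$. If $F$ were not compact, Lemma~\ref{gap}(b) with large $Q$ and the collar lemma would give a nonempty reducing system crossing none of these. By maximality it would lie in each, and hence in $\Gamma_F$. So $F$ is compact, and Thurston's theorem or Lemma~\ref{flat} applies.

If $F$ has degree one, then $\Gamma_F$ is its canonical reduction system, so $F$ is periodic or pseudo-Anosov \cite{BLM}. In the pseudo-Anosov case, $C(F)$ is torsion-free and virtually cyclic, hence cyclic. By \cite[Theorem 3.1]{RSY} and Schreier's lemma, it is generated by elements of length $\prec1+|F|$.

A periodic $F$ is conjugate into a fixed finite set by an element of length $\prec1+|F|$ \cite{Tao}. Its fixed set in $\T$ is contractible. Since $G$ acts freely, the stabilizer of this set is $C(F)$, and the quotient is a component of the fixed locus of an algebraic automorphism of finite order of $\mathcal M_{0,n}$. This component is smooth and quasi-projective.

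Finally, suppose that $C(F)=\langle c\rangle\cong\Z$ is generated by elements $c^{e_i}$ of length at most $L$, where $c$ is pseudo-Anosov or has nontrivial image in the free group of Lemma~\ref{flat}(a). In both cases $E=\max|e_i|\prec L$. Working first modulo $E$, we write $1$ as a sum of at most $2E$ terms $\pm e_i$. Thus $|c|\prec L^2$.
\end{proof}

\subsection{The general case}\label{general}
Let $\Gamma$ be invariant. We call $f$, or the tuple $(f_X)$, \emph{normalized} if $f_X$ is listed for every piece $X$ which is not a root. Given classes $h_X$ on the roots, there is a unique choice on the other pieces which makes the tuple $(h_{f_\#X}^{-1}f_Xh_X)$ normalized. It is found by induction on the time needed to reach a root, and \eqref{lip} gives
\begin{equation}\label{extend}
|h_X|\prec|h_{f_\#X}|+|f_X|\qquad(X\text{ not a root}).
\end{equation}

\begin{lemma}\label{lift}
Let $\Gamma$ be bounded and invariant. Then $\|F_X\|\prec\|f\|$. Any tame conjugates $F'_X$ of the maps $F_X$ are the return maps of a normalized tame conjugate $h^{-1}fh$ with $h\in G_\Gamma$.
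\end{lemma}

\begin{proof}
If $\Gamma$ is invariant for both $g$ and $g\psi$, then $\psi\in G_\Gamma$. So every map leaving $\Gamma$ invariant has the form $g\psi$, with $\psi\in G_\Gamma$ and $g$ in a fixed finite set. Lemma~\ref{sizes} gives $\|f_X\|\prec\|f\|$, and size is subadditive under composition. This proves the first claim.

Extend the given conjugators from the roots to all pieces as above, and lift them by \eqref{split} with zero twist coordinate. By \eqref{extend}, the resulting $h$ is $f$-small. Write $f'=h^{-1}fh=g\psi$. For a root $X$, the map $F'_X$ is $f'_X$ followed by listed maps, so their sizes differ by a bounded amount. Hence $\|\psi_X\|\prec\|f\|$ for every piece. By \eqref{lip}, $|\psi|\le e^{M\|f\|}$. Lemma~\ref{sizes} now gives $\|f'\|\prec\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We may replace $f$ by tame conjugates. Start with the empty reducing system. If the current bounded system $\Gamma$ is not maximal, then some $F_X$ has a nonempty reducing system by Lemma~\ref{systems}. By Proposition~\ref{find} and Lemma~\ref{lift}, we may assume that this system is bounded and $f$ is normalized. Pulling it back by listed maps gives a larger bounded reducing system of $f$. After at most $n-3$ steps we have a bounded maximal system, and it contains $\Gamma_f$.

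From now on let $\Gamma=\Gamma_f$. By Lemma~\ref{systems}, Proposition~\ref{special} and Lemma~\ref{lift}, we may assume that $f$ is normalized, and that each $F_X$ either has bounded size or has cyclic centralizer with an $f$-small generator. Then
\[
E=\Z^\Gamma\times\prod_{X\text{ root}}C(F_X)
\]
belongs to a finite list of quasi-projective groups with chosen generators, and the generators correspond to classes of length at most $e^{M\|f\|}$.

Let $A$ be the group of $h\in G_\Gamma$ with $h_{f_\#X}f_X=f_Xh_X$ for all $X$. It contains $C(f)$. An element of $A$ is determined by its twist coordinate and its root components, so $A$ embeds in $E$. The group $E$ acts on the normalized tuples with the given $f_\#$ and the given return maps, and $A$ is the stabilizer of $(f_X)$. There are boundedly many such tuples. Indeed, once the listed part of each entry is chosen, the return maps determine the rest, because precomposition is a free action. Thus $A$ has bounded index in $E$.

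Next, $A$ acts by conjugation on the maps with the same pieces $f_X$ as $f$. Two such maps which differ by precomposition differ by a multitwist, so they form boundedly many classes $g\Z^\Gamma$. Let $H\le A$ be the stabilizer of $f\Z^\Gamma$, and define $\theta\colon H\to\Z^\Gamma\subset\Z^n$ by
\[
h^{-1}fh=f\,\theta(h).
\]
Since $\Z^\Gamma$ is central in $G_\Gamma$, this is a homomorphism. Its kernel is $C(f)$.

The index of $H$ in $E$ is bounded. So $H$ belongs to a finite list, and is generated by words of bounded length in the generators of $E$. By \eqref{split} and \eqref{extend}, these words are $f$-small in $G$. The bound on $\theta$ follows from \eqref{lip} and the retraction $G\to\Z^\Gamma$.
\end{proof}

\section{Kernels in quasi-projective groups}

Let $H$ be a quasi-projective group with a finite symmetric generating set $S$. A \emph{pencil} is a surjection $\rho\colon H\to\Pi$ with finitely generated kernel, where $\Pi$ is the fundamental group of an orientable hyperbolic $2$-orbifold of finite area. In this section constants depend only on $H$, $S$ and $n$.

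\begin{theorem}\label{kernel}
There is a constant $a$ with the following property. Let $\theta\colon H\to\Z^n$ be a homomorphism with $|\theta(s)|\le B$ on $S$, where $B\ge2$. Then either $\ker\theta$ is generated by elements of length at most $B^a$, or there is a pencil $\rho\colon H\to\Pi$ such that $\rho(\ker\theta)$ has infinite index in $\Pi$.
\end{theorem}

In the second case $\rho(\ker\theta)$ contains $[\Pi,\Pi]$. It is thus an infinite normal subgroup of infinite index in $\Pi$, and such a subgroup is never finitely generated.

\subsection{Characters and pencils}
The Bieri--Neumann--Strebel invariant $\Sigma$ consists of the nonzero characters $\chi\colon H\to\R$ for which there is $c$ such that any two elements of $\{\chi\ge0\}$ are joined by a path of the Cayley graph in $\{\chi\ge-c\}$. It contains every nonzero character with finitely generated kernel \cite{BNS}.

For compact K\"ahler manifolds, the next statement is due to Delzant \cite{De}. A quasi-projective version is stated in a preprint of Rogov \cite{Ro}, on which we do not rely. Our proof uses ideas of Simpson \cite{Si} and Nori \cite{No}.

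\begin{proposition}\label{pencil}
Every nonzero character $\chi\notin\Sigma$ factors through a pencil.
\end{proposition}

\begin{proof}
Write $H=\pi_1(X)$ and $X=\bar X\setminus D$, where $\bar X$ is smooth and projective and $D=\bigcup D_j$ has simple normal crossings. Let $2\pi r_j$ be the value of $\chi$ on a meridian of $D_j$. Then $\sum r_j[D_j]=0$ in $H^2(\bar X,\R)$, so there is a closed logarithmic $1$-form $\omega$ with the real residues $r_j$. The class $\chi-[\Imag\omega]$ comes from $\bar X$. After adding a holomorphic form, we may therefore assume that $\Imag\omega$ represents $\chi$.

Let $Z\subset\bar X$ be the zero set of $\omega$ as a section of $\Omega^1(\log D)$. It misses every $D_j$ with $r_j\ne0$. Near $Z$ the form has local holomorphic primitives, and $Z$ is the set of critical points of their restrictions to the strata of $(\bar X,D)$. The primitives are thus locally constant on $Z$. So near each of the finitely many components $Z_0$ of $Z$ we have $\omega=dg$, with $g$ holomorphic and $g|_{Z_0}=0$.

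\smallskip
\emph{Case 1: some $Z_0$ is open in $g^{-1}(0)$.}
Then $g$ is proper near $Z_0$. Its Stein factorization gives infinitely many disjoint, connected, homologous effective divisors. Any three such divisors are rational multiples of fibers of a morphism with connected fibers from $\bar X$ to a smooth curve \cite[Theorem 2.1]{To}. The other divisors miss these three, so they also lie in fibers. Hence $\omega$ vanishes along the general fiber.

Over a Zariski open subset of the curve, $X$ is a fiber bundle. Let $N\le H$ be the image of the fundamental group of its fiber. Then $N$ is finitely generated and normal, and $\chi(N)=0$. Restoring the remaining fibers kills their meridians, which project to powers of peripheral loops. So $H/N$ is the group of an orientable $2$-orbifold of finite type. If it were virtually abelian, $\ker\chi$ would be finitely generated and $\chi$ would lie in $\Sigma$. Therefore $H\to H/N$ is a pencil.

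\smallskip
\emph{Case 2: no $Z_0$ is open in $g^{-1}(0)$.}
We show that $\chi\in\Sigma$, a contradiction.

Fix $Z_0$ and a smooth function $\varrho\ge0$ with zero set $Z_0$. Off $Z_0$, the set $g^{-1}(0)$ is smooth and transverse to the strata. Choose a small $\epsilon>0$ which is a regular value of $\varrho$ on all strata and on their intersections with $g^{-1}(0)\setminus Z_0$. For a small disk $\Delta$ about $0$, let $U$ be the component of $\{\varrho\le\epsilon\}\cap g^{-1}(\Delta)$ containing $Z_0$. By Ehresmann's theorem,
\[
g\colon U\setminus(D\cup g^{-1}(0))\to\Delta\setminus\{0\}
\]
is a fiber bundle, and its total space is connected.

By assumption, $Z_0$ is joined within $g^{-1}(0)\cap\{\varrho<\epsilon\}$ to a point outside $Z\cup D$. There $g$ is a submersion, so $g\colon U\setminus D\to\Delta$ has a section if $\Delta$ is small. The monodromy permutes the components of a fiber transitively and fixes the one met by the section. So the fiber is connected. The fundamental group of the bundle maps onto $\pi_1(U\setminus D)$. It is generated by that of the fiber and by a loop in the section, and this loop dies in $U\setminus D$. Thus the fundamental group of the fiber maps onto $\pi_1(U\setminus D)$.

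Each nonempty set $\{\Imag g>t\}$ in $U\setminus D$ has a dense subset which is the part of the bundle over a connected base. So:
\begin{enumerate}
\item[$(*)$] every nonempty set $\{\Imag g>t\}$ in $U\setminus D$ is connected, and its fundamental group maps onto $\pi_1(U\setminus D)$.
\end{enumerate}

Let $\hat X$ be the real oriented blow-up of $\bar X$ along $D$. It is a compact manifold with corners, with interior $X$. Since the residues are real, $\Imag\omega$ has a continuous primitive $u$ on the universal cover of $\hat X$. Choose the sets $U$ disjoint, and call the components of their preimages in this cover \emph{blocks}. By $(*)$, the intersection of a block with any set $\{u>t\}$ is path connected or empty.

Using a Hermitian metric, choose the smooth logarithmic vector field $v$ dual to $\omega$, scaled so that $\omega(v)=i|\omega|^2$. It defines a flow on $\hat X$ along which $u$ has derivative $|\omega|^2$. By compactness there is $\eta>0$ such that the time-one map raises $u$ by at least $2\eta$, unless it lands in the interior of a block.

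Take two points $x,x'$ of the cover. Let $c$ be the supremum of $\min u$ over paths joining them, and suppose that $c<\min(u(x),u(x'))$. Choose a path with $u>c-\eta$. Flow it for time one, and attach the trajectories of its endpoints. Choose $c'>c$ below $c+\eta$, $u(x)$ and $u(x')$. The new path has $u>c'$ except on finitely many arcs, each lying in a block and having endpoints in $\{u>c'\}$. We can replace these arcs by arcs in $\{u>c'\}$, which contradicts the definition of $c$.

So all the sets $\{u>t\}$ are path connected. Since $\hat X$ is compact, $\chi\in\Sigma$.
\end{proof}

\subsection{Lengths of generators}
Fix a Euclidean norm on $V=H_1(H,\R)$, and identify characters with vectors of $V$. We may assume $V\neq0$. There is $c_0\in(0,1)$ such that every unit character exceeds $c_0$ on some generator. Say that a unit character $\chi$ has \emph{range $r$} if there are $t\in S$ with $\chi(t)>c_0$ and $1\le k\le r$ such that, for each $s\in S$, some path of length at most $r$ joins $t^k$ to $st^k$ in $\{\chi>1\}$.

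For fixed $r$ this is an open condition. Every unit $\chi\in\Sigma$ has some range, as one sees by taking $k$ large. The next lemma controls the range near a pencil. A qualitative statement of this kind appears in \cite{FV}.

\begin{lemma}\label{range}
Let $N$ be a normal subgroup of $H$ with a finite symmetric generating set $S_N$, and put $\nu(\chi)=\max_{S_N}\chi$. There are $\nu_0,c_1>0$ such that every unit character with $0<\nu(\chi)<\nu_0$ has range $c_1/\nu(\chi)$.
\end{lemma}

\begin{proof}
Spell each element of $S_N$ as a word in $S$. Let $c$ bound the absolute values of all unit characters on $S$ and on the prefixes of these words. Fix $k$ with $kc_0>2c+2$. Choose $t\in S$ with $\chi(t)>c_0$, and $b\in S_N$ with $\chi(b)=\nu=\nu(\chi)$.

For $s\in S$, put $w=t^{-k}st^k$, and spell $b'=w^{-1}b^{-1}w$ as a word in $S_N$. Only finitely many words $w$ and $b'$ arise. Starting at $t^k$, read $b^j\,w\,(b')^j$. This path ends at $t^kw=st^k$.

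On the first part, $\chi\ge kc_0-c$. On the second part, $\chi>1$ once $j\nu$ exceeds a constant. On the third part, $\chi\ge\chi(st^k)-c-O(\nu)$, which exceeds $1$ if $\nu_0$ is small. We take $j=O(1/\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
By Proposition~\ref{pencil}, the unit sphere of $V$ is covered by open sets of two kinds: the sets of characters of a given range, and the sets $\{\nu<\nu_0\}$ associated with kernels of pencils. Fix a finite subcover.

We may assume $\theta\ne0$. Let $\Theta\subset V$ be spanned by the coordinates of $\theta$. If a nonzero $\chi\in\Theta$ vanishes on the kernel of one of our finitely many pencils, then the second alternative holds. Assume that this does not happen.

Choose a basis $\theta_1,\dots,\theta_l$ of $\Theta$ among the coordinates. For each of the pencils, the integer matrix $(\theta_i(b))_{b\in S_N}$ has rank $l$ and entries $O(B)$. By Cramer's rule, $\nu(\chi)\ge B^{-O(1)}$ for every unit $\chi\in\Theta$. By Lemma~\ref{range}, all these characters have a common range $r\le B^{O(1)}$.

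We now use the radial argument of \cite{BNS}. Let $q\colon H\to\Theta$ be abelianization followed by orthogonal projection. Its kernel is $\ker\theta$, and its image is discrete. Take a path from $1$ to an element of $\ker\theta$. Let $z$ have maximal norm among the images of its vertices. If $z\neq0$, put $\chi=-z/|z|$, and let $t,k$ be as in the definition of range. Every vertex of the path has $\chi\ge-|z|$.

Replace each vertex $g$ over $z$ by $gt^k$. Replace each adjacent edge $(g,gs)$ by the given path from $gt^k$ to $gst^k$, followed by $t^{-k}$ if $gs$ is not over $z$. Each new vertex $g'$ satisfies $\chi(g')\ge-|z|+c_0$ and $|q(g')-z|=O(r)$. Therefore
\[
|q(g')|^2\le|z|^2-2c_0|z|+O(r^2).
\]
This is less than $|z|^2$ when $|z|$ exceeds some $R=O(r^2)$. The operation then removes $z$ and creates only points of smaller norm. By discreteness, finitely many such operations bring the image of the path into the ball of radius $R$.

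Thus every element of $\ker\theta$ is read along a loop in the part of the Cayley graph of $q(H)$ inside this ball. As $|\theta(h)|=O(B|q(h)|)$, this graph has $B^{O(1)}$ vertices. A spanning tree of the component of the origin gives generators of length $B^{O(1)}$.
\end{proof}

\section{Generators of centralizers}

The following is a stronger form of the dichotomy in Theorem~\ref{main}, since $\|f\|\prec1+|f|$.

\begin{theorem}
Either $C(f)$ is generated by elements of length at most $e^{M\|f\|}$, or it maps onto a Fuchsian group which is not finitely generated.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{kernel}, with $B=e^{M\|f\|}$, to the homomorphism of Theorem~\ref{structure}. The list of groups $H$ is finite, so the exponent $a$ is bounded. The embedding $\iota$ multiplies lengths by at most $B$.
\end{proof}

It remains to show that the bound is optimal.

\begin{proposition}
There are Thurston maps $f_k$, $k\ge3$, of degree $4$ with $5$ marked points, such that $|f_k|\prec k$ and $C(f_k)$ is infinite cyclic with a generator of length at least $3^k/M$.
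\end{proposition}

\begin{proof}
View $S^2$ as the pillowcase $\R^2/(\Z^2\rtimes\{\pm1\})$, and let $P_0$ be its set of corners. By Selberg's theorem, the Cayley graphs of $\mathrm{SL}_2(\Z/3^k)$ for fixed generators of the level-two subgroup of $\mathrm{SL}_2(\Z)$ are expanders \cite{Lu}. So their diameters are $O(k)$. Choose $W$ of level two and of length $O(k)$ with
\[
W\equiv\operatorname{diag}(2^{-1},2)\pmod{3^k}.
\]
Since $2\operatorname{tr}W\equiv5\pmod{27}$, the matrix $W$ is hyperbolic. Let $f_k$ be induced by $A=2W$. We mark $P_0$ and the fixed point $z=(3^{-k},0)$.

For any non-corner point $w$, identify $(S^2,P_0\cup\{w\})$ with a fixed marked sphere by sliding $w$ to $(1/4,0)$ along a segment in a face. Under these identifications, each generator and the doubling map give only finitely many isotopy classes as $w$ varies, because the images and lifts of these segments cross the edges a bounded number of times. Hence $|f_k|\prec k$.

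Some positive power $W^j$ fixes $z$, and so gives a nontrivial element of $C(f_k)$. The maps $W^j$ and $A^j$ pull back affine complex structures in the same way, so $f_k$ is compact. By Lemma~\ref{flat}(a), $C(f_k)$ embeds in the centralizer of $W$ in $\mathrm{PSL}_2(\Z)$. This centralizer is an infinite cyclic group $\langle W_0\rangle$.

Let $h\in C(f_k)$ be nontrivial. Lift it to a homeomorphism $\tilde h$ of $\R^2$ fixing $0$. The lift is at bounded distance from a matrix $L=\pm W_0^e$ with $e\neq0$, and it commutes with $A$ on lifts of marked points. So the sequence $A^i(\tilde hz-Lz)$, $i\ge0$, is bounded. The vector $\tilde hz-Lz$ is rational and the eigenlines of $A$ are irrational, so this vector is zero.

Thus $Lz\equiv\pm z$ modulo $\Z^2$. Since $W^e$ is a power of $L$ up to sign, we get $2^e\equiv\pm1\pmod{3^k}$. As $2$ is a primitive root modulo $3^k$, the exponent $e$ is divisible by $3^{k-1}$. Finally, $|e|\prec|h|$.
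\end{proof}

\section{Simultaneous equivalence}

A \emph{marked disk} is a large disk in $\CC$ containing a given finite set of at least two points. Its pure braid group is represented by compactly supported homeomorphisms of $\CC$, and has center generated by the boundary twist. Embed finitely many marked disks disjointly in $S^2$, and mark three more points $a,b,c$ in the exterior. The product $G_0$ of the pure braid groups embeds in $G$. It is the common centralizer of finitely many twists: those about the boundaries of the disks, and about curves filling the exterior.

\begin{lemma}\label{gadget}
Let $D\ne D'$ be two of the disks. Let $\kappa$ be a nonconstant rational function fixing $\infty$, all of whose critical values are marked points of $D'$. Suppose that $\kappa$ sends the marked points of $D$ to marked points of $D'$ or to $\infty$. Then there is a Thurston map $f$ such that $h\in G_0$ commutes with $f$ if and only if $h_{D'}$ has a compactly supported $\kappa$-lift representing $h_D$.
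\end{lemma}

\begin{proof}
Identify the target of $\kappa$ with $S^2$, extending the embedding of $D'$ and sending $\infty$ to $a$. Taking $D'$ large, we may regard $D$ as the complement of the component of $\kappa^{-1}(S^2\setminus D')$ containing $\infty$. Join $a$ to $b$ by an arc in the exterior avoiding $c$. Slit $S^2$ along this arc, slit the domain of $\kappa$ along its lift at $\infty$, and glue the two crosswise. The identity and $\kappa$ define a branched covering from the resulting sphere to $S^2$.

Identify $S^2$ with the glued sphere so that $D$ goes to its copy in the second sheet, while the other disks and $a,b,c$ go to their copies in the first sheet. This defines $f$.

Represent $h$ by a homeomorphism supported in the disks. A lift of $h$ fixing $c$ is the identity on the component over the exterior which contains the seam. So it equals $h$ on the first sheet, and is a compactly supported $\kappa$-lift on the second. Conversely, every such $\kappa$-lift gives a lift of $h$. The part over $D$ on the first sheet, and the parts over disks other than $D'$ on the second, lie in unmarked disks and do not affect the isotopy class. Hence the lift is obtained from $h$ by replacing $h_D$ with the $\kappa$-lift of $h_{D'}$.
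\end{proof}

For $\kappa=\mathrm{id}$, the condition says that $h_D$ is obtained from $h_{D'}$ by forgetting strands.

\begin{proof}[Proof of Theorem~\ref{undec}]
By Mihailova's theorem \cite{Mih}, there are nonabelian free groups $\Phi,\Psi$ of finite rank and homomorphisms $\varphi_1,\varphi_2\colon\Phi\to\Psi$ such that membership in
\[
J=\{(\varphi_1x,\varphi_2x):x\in\Phi\}\le\Psi\times\Psi
\]
is undecidable. Write $\Psi=\pi_1(\CC\setminus E,w)$ with $E$ finite. Write $\Phi=\pi_1(R,v)=\pi_1(\CC\setminus A,v)$, where $R$ is a polygonal rose and $A$ has one point inside each petal.

Represent $\varphi_i$ by a continuous map $R\to\CC\setminus E$. As $R$ has zero area, the Hartogs--Rosenthal theorem approximates this map uniformly by a rational function $\kappa_i$. After a small perturbation, $\kappa_i(v)=w$, $\kappa_i(\infty)=\infty$, and $w,\infty$ are regular values outside $\kappa_i(A)$. Let $V_i$ consist of $E$, $\kappa_i(A)$ and the critical values. Let $U_i=\CC\cap\kappa_i^{-1}(V_i\cup\{\infty\})$, and move $R$ slightly off $U_1\cup U_2$, keeping $v$ fixed.

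We use one disk marked by $A\cup\{v\}$ and, for each $i$, four disks marked by
\[
U_i\cup\{v\},\qquad V_i\cup\{w\},\qquad V_i,\qquad E\cup\{w\}.
\]
By Lemma~\ref{gadget}, the following conditions on $h\in G$ define the common centralizer $K$ of finitely many maps:
\begin{enumerate}
\item $h\in G_0$;
\item the coordinate on $U_i\cup\{v\}$ is the $\kappa_i$-lift of that on $V_i\cup\{w\}$;
\item forgetting strands takes the coordinate on $U_i\cup\{v\}$ to that on $A\cup\{v\}$, and takes the coordinate on $V_i\cup\{w\}$ to those on $V_i$ and on the $i$th copy of $E\cup\{w\}$;
\item the coordinate on $V_i$ is central;
\item the coordinate on $U_i\cup\{v\}$ commutes with the twists about the boundary curves of a regular neighborhood of $R$.
\end{enumerate}

The operations in (2) and (3) send boundary twists to boundary twists, so we may compute modulo centers. By (3) and (4), the coordinate on $V_i\cup\{w\}$ pushes $w$ around a loop. By (2), this loop lifts to a loop $x_i$ at $v$. A point-push preserves a multicurve exactly when the loop is homotopic into the complementary component containing the point \cite{KLS}. So (5) says that $x_i\in\pi_1(R,v)$. By (3), $x_1=x_2$, and the coordinate on the $i$th copy of $E\cup\{w\}$ is $\varphi_i(x_i)$. Conversely, every $x\in\Phi$ gives an element of $K$ by these formulas. Thus the projection of $K$ to the two copies of $E\cup\{w\}$, modulo centers, is $J$.

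Let $(f_j)$ consist of the maps defining $K$, followed by generators of the pure braid groups of these two disks. Given $u\in\Psi\times\Psi\subset G_0$, form $(g_j)$ by keeping the former maps and replacing each of the latter by $u^{-1}f_ju$. Then $h^{-1}f_jh=g_j$ for all $j$ exactly when $h\in K$ and $hu^{-1}$ is central on the two disks. Such an $h$ exists if and only if $u\in J$.
\end{proof}

\section{Checking finite generation}

We now prove Theorem~\ref{alg}. Isotopy of maps is decidable, and decompositions are computable \cite{BD,SY}. The definition of $E$, $H$ and $\theta$ in \S\ref{general}, and the finiteness of the index of $H$, require only that $\Gamma$ be invariant and preserved by $C(f)$. So we may use a multicurve for which algorithms are already available.

\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Compute the canonical obstruction of $f$ \cite[Theorem 6.1]{SY}. Add the canonical reduction systems of the return maps of degree one, together with their iterated preimages. Call the result $\Gamma$.

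\item Compute a finite presentation of each $C(F_X)$, with its embedding in $G_X$.

\item Compute a finite presentation of $H\le E$ and the homomorphism $\theta$. Compute a finite set $Y_0$ whose normal closure in $H$ is $\ker\theta$.

\item Run the following two searches in parallel.
\begin{enumerate}
\item Look for a finite set $Y$ with $Y_0\subset Y\subset\ker\theta$, and for expressions of all $s^{\pm1}ys^{\mp1}$ as words in $Y$, where $y\in Y$ and $s$ is a generator of $H$. On success, output $Y$ and halt.
\item Look for a surjection $\rho$ from $H$ to the group $\Pi$ of an orientable hyperbolic $2$-orbifold of finite area, such that the abelian group $\Pi/\langle\!\langle\rho(Y_0)\rangle\!\rangle$ is infinite. On success, output \textbf{not finitely generated} and halt.
\end{enumerate}
\end{enumerate}

\medskip
To justify step (2), note that each $F_X$ is periodic, pseudo-Anosov, or a Thurston map with empty canonical obstruction; maps of the last kind are compact \cite{Pil1,Se}. Generators of $C(F_X)$ are computable in all cases by \cite[Theorem 4.1]{RSY}.

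For a compact Thurston map, the group is trivial or embeds in a free group by Lemma~\ref{flat}(a), so we can compute a free basis. For a pseudo-Anosov map it is cyclic, and a search finds a single generator. For a periodic map, a search finds a simplicial representative of finite order. Its full centralizer is an extension, with finite cyclic kernel, of a subgroup of finite index in the mapping class group of the quotient orbifold \cite{MH}. This subgroup is read off from the monodromy, so we obtain a presentation by the Reidemeister--Schreier method.

The same method performs step (3), since $H$ has finite index in $E$ and decidable membership. The set $Y_0$ comes from a presentation of the abelian group $\theta(H)$.

Each $C(F_X)$ is quasi-projective, as in Proposition~\ref{special}, and hence so is $H$. Search (a) succeeds exactly when $\ker\theta=C(f)$ is finitely generated. In that case $\langle Y\rangle$ is normal and contains $Y_0$, so $Y$ generates $C(f)$. By Theorem~\ref{kernel} and the remark following it, search (b) succeeds exactly when $C(f)$ is not finitely generated. The algorithm therefore halts with the correct answer. \qed

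\end{document}
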